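# Sharp surface estimates for Schrödinger operators with Hardy-type potentials, without conditions on the ground state

Claude

*Autonomous unpublished manuscript*

**Abstract.** Marcus proved two-sided weighted estimates for positive supersolutions of $\Delta+V$, $|V|\le a\,\mathrm{dist}(\cdot,\partial\Omega)^{-2}$, under a coercivity hypothesis and an extra pointwise condition on the ground state. We remove the extra condition. We prove the estimates on each level set of the distance function near the boundary, with the optimal decay exponent for potentials, in every bounded inner uniform domain. Conversely, we show that these surface estimates imply the coercivity hypothesis. We also give a two-sided formula valid in arbitrary domains.

## 1. Introduction

### 1.1 Setting

Let $\Omega\subsetneq\mathbb R^N$, $N\ge2$, be a domain. Put $\delta=\mathrm{dist}(\cdot,\partial\Omega)$ and $dm=\delta^{-2}dx$. For a real measurable $V$ let
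$$L=\Delta+V,\qquad Q(\phi,\psi)=\int_\Omega(\nabla\phi\cdot\nabla\psi-V\phi\psi)\,dx,\qquad Q(\phi)=Q(\phi,\phi).$$
Our hypotheses are that, for some $a,\varepsilon>0$,
$$|V|\le a\delta^{-2},\tag{H1}$$
$$Q(\phi)\ge\varepsilon\int\phi^2\,dm\qquad(\phi\in C_c^\infty(\Omega)).\tag{H2}$$

In a bounded Lipschitz domain these are equivalent to conditions (A1), (A2) of [M1]. Indeed, (A1) is (H1), and (A2) says that $\int|\nabla\phi|^2\ge\gamma\int V\phi^2$ for some $\gamma>1$. This gives $Q(\phi)\ge(1-1/\gamma)\int|\nabla\phi|^2$, and (H2) follows from Hardy's inequality. Conversely, (H1) and (H2) give (A2) with $\gamma=1+\varepsilon/a$.

Let $G$ be the minimal positive Green function of $-L$. Fix $x_0\in\Omega$ and define
$$B_y=B(y,\delta(y)/8),\qquad f_y=\mathbf 1_{B_y}/|B_y|,\qquad v_y=Gf_y,\qquad \Phi=v_{x_0}.$$
Both $\Phi$ and the ground state $\Phi_V$ of [M1] are positive, continuous, and comparable to $G(\cdot,x_0)$ away from $x_0$. Hence $\Phi\asymp\Phi_V$.

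"Harmonic" and "superharmonic" refer to $L$. A nonnegative superharmonic function has the Riesz decomposition $u=G\tau+h$, with $\tau=-Lu\ge0$ and $h\ge0$ harmonic. We write
$$\|u\|=h(x_0)+\int\Phi\,d\tau,\qquad I_t(u)=\frac1t\int_{\Sigma_t}\Phi u\,dS,\qquad t_0=\frac{\delta(x_0)}2,$$
where $\Sigma_t=\{x\in\Omega:\delta(x)=t\}$ and $dS=d\mathcal H^{N-1}$. In the notation of [M1], $h=\mathbb K_V[\nu]$ and $h(x_0)=\|\nu\|$.

### 1.2 Previous results

The main result of Marcus [M1, Theorems 3.1–3.3] is
$$\int_\Omega\frac{\Phi}{\delta}\,u\,dx\asymp\|u\|.\tag{1}$$
It is proved for bounded $C^2$ domains, $N\ge3$, under (A1), (A2) and the following condition. For $x,z$ on a common normal with $\delta(x)\ll\delta(z)$,
$$\frac{\Phi_V(x)}{\Phi_V(z)}\le c\,\frac{\delta(x)^{\alpha^*}}{\delta(z)^{\alpha}},\qquad 0<\alpha^*\le\alpha<\alpha^*+\tfrac12 .\tag{C1}$$
Positivity of the exponents is explicit in [BMN]. It is also needed in [M1], whose argument integrates $t^{2\alpha^*-1}\int_t^1s^{-2\alpha}ds$ near $t=0$.

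The other relevant results that I know are these.

* In $C^2$ domains and under (C1), Marcus obtained the surface estimate $I_t(h)\asymp h(x_0)$ for positive harmonic $h$; see [BMN, Theorem 2.1]. Model potentials were treated earlier by Marcus and Nguyen [MN].
* Marcus [M2] treats Lipschitz domains with the weight $\Phi_V/\Phi_0$, where $\Phi_0$ is the ground state of $\Delta$. For harmonic functions his bounds involve volume or surface integrals of $\Phi_V^2/\Phi_0$. His upper bounds for potentials require pointwise conditions on $\Phi_V$, and $\Phi_0\gtrsim\delta^s$ with $s<2$.
* Ancona [A3] proved that two weakly coercive operators on a manifold have comparable Green functions if their difference is bounded by a nonincreasing integrable function of the distance to a base point. Through the resolvent identity, this gives upper volume bounds for monotone integrable weights. For integrability results with $V=0$ in rough domains, see Aikawa [Ai].

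### 1.3 Results

Let $d(x,y)$ be the infimum of the lengths of curves joining $x$ and $y$ in $\Omega$. The domain is *inner uniform*, with constant $\Lambda\ge1$, if any $x,y$ are joined by a unit-speed curve $\Gamma:[0,l]\to\Omega$ with
$$l\le\Lambda d(x,y),\qquad \delta(\Gamma(s))\ge\Lambda^{-1}\min\{s,l-s\}.$$
Bounded Lipschitz domains, NTA domains and uniform domains are inner uniform.

**Theorem A.** *Let $\Omega$ be bounded and inner uniform, assume (H1) and (H2), and put $\theta=2\sqrt\varepsilon$. For every nonnegative superharmonic $u=G\tau+h$ and every $0<t\le t_0$,*
$$\frac1C\Big(h(x_0)+\int_{\{\delta\le t/2\}}\Phi\,d\tau\Big)\le I_t(u)\le C\Big(h(x_0)+\int\min\Big\{1,\Big(\frac t\delta\Big)^{\theta}\Big\}\Phi\,d\tau\Big).$$
*The constant depends only on $N,a,\varepsilon,\Lambda$ and $\mathrm{diam}\,\Omega/\delta(x_0)$. The exponent $\theta$ is optimal.*

The remaining coercivity hypothesis cannot be weakened.

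**Theorem B.** *Let $\Omega$ be any bounded domain. Assume (H1) and that $-L$ has a minimal positive Green function. If $I_t(G(\cdot,y))\le M\Phi(y)$ for all $y\in\Omega$ and $0<t\le t_0$, then (H2) holds for some $\varepsilon>0$.*

Thus, for such operators in a bounded inner uniform domain, the bound $\sup_{t\le t_0}I_t(u)\le C\|u\|$ is equivalent to (H2).

Next let $k(x,y)=\inf_\Gamma\int_\Gamma\delta^{-1}ds$ be the quasihyperbolic distance, and put $k(x)=k(x,x_0)$.

**Theorem C.** *Let $\Omega\subsetneq\mathbb R^N$ be any domain, and assume (H1) and (H2). Let $\omega:[0,\infty)\to[0,\infty)$ be nonincreasing and constant on $[0,1]$, and put $W(R)=\int_0^R\omega$. For every nonnegative superharmonic $u=G\tau+h$,*
$$\int_\Omega\omega(k)\,\Phi u\,dm\asymp W(\infty)\,h(x_0)+\int W(1+k)\,\Phi\,d\tau ,$$
*where $\infty\cdot0=0$. The constants depend only on $N,a,\varepsilon$.*

**Corollary D.** *In the setting of Theorem A, let $w\ge0$ be a Borel function with $w=1$ on $(t_0,\infty)$. Then*
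$$\int_\Omega w(\delta)\frac\Phi\delta\,u\,dx\asymp\|u\|\quad\text{for all nonnegative superharmonic }u$$
*if and only if $\int_0^{t_0}w\,dt<\infty$. In particular, (1) holds without (C1). Likewise, if $u\ge0$ and $u+G\tau=h$ with $\tau\ge0$ and $h$ harmonic, then $\int\Phi\delta^{-1}u\,dx+\int\Phi\,d\tau\asymp h(x_0)$.*

For the last statement, let $\Omega$ be bounded and Lipschitz, $N\ge3$, and let $V$ be locally Hölder and satisfy (H1) and (H2). By Ancona [A1], the Martin kernel $K(x,\xi)=\lim_{y\to\xi}G(x,y)/G(x_0,y)$ exists for every $\xi\in\partial\Omega$. The positive harmonic functions are the integrals $K\nu$ of finite positive measures on $\partial\Omega$.

**Corollary E.** *In this setting let $u=G\tau+K\nu$, where $\tau,\nu$ are signed measures with $\int\Phi\,d|\tau|+\|\nu\|<\infty$. Then*
$$C^{-1}\|\nu\|\le\liminf_{t\to0}I_t(|u|)\le\limsup_{t\to0}I_t(|u|)\le C\|\nu\|.$$
*Moreover, $\nu$ is the unique finite measure with $I_t(|u-K\nu|)\to0$.*

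So the normalized boundary trace, defined by this limit in the manner of [MN], exists for all these potentials $V$. It equals the $L_V$ trace, which is $\nu$ by [M3, Lemma 2.3].

**What is new.** The main new results are Theorems A and B and their consequences: the characterization of all admissible weights $w$, and the trace theorem. The upper bound in Theorem C for integrable $\omega$ is closely related to [A3], and I claim no priority for that part. Monotone weights control only averages of $I_t$ over many scales. Section 7 gives a domain where Theorem C holds but the conclusion of Theorem A fails.

The proofs of Theorems A–C use neither the boundary Harnack principle nor previously known boundary estimates for $G$.

## 2. Preliminaries in an arbitrary domain

In this section we assume (H1) and (H2), and constants depend only on $N,a,\varepsilon$. The hypotheses are invariant under dilations. We use the interior $C^1$ estimates and the Harnack and weak Harnack inequalities for bounded potentials [GT, Chapters 8–9].

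By (H1) and (H2), $Q^{1/2}$ is an equivalent norm on
$$\mathcal E=\Big\{\phi\in H^1_{\rm loc}(\Omega):\int|\nabla\phi|^2dx+\int\phi^2dm<\infty\Big\}.$$
The cutoffs $\min\{1,(n-k)_+\}$ have compact support, and $|\nabla k|\le1/\delta$. Hence $C_c^\infty(\Omega)$ is dense in $\mathcal E$.

For bounded, compactly supported $f$, the function $Gf$ is the element of $\mathcal E$ satisfying
$$Q(Gf,\phi)=\int f\phi\,dx\qquad(\phi\in\mathcal E).$$
Indeed, the Dirichlet solutions in an exhaustion of $\Omega$ are the $Q$-orthogonal projections of this element.

A *multiplier* is a bounded, locally Lipschitz function $\eta$ with $\delta|\nabla\eta|$ bounded. Multiplication by $\eta$ preserves $\mathcal E$.

**Lemma 1.** *For $x,y,z\in\Omega$:*

(a) $v_y\asymp\delta(y)^{2-N}$ *on* $2B_y$.

(b) $|\nabla v_y|\le Cv_y/\delta$, *and hence* $v_y(x)\le e^{Ck(x,z)}v_y(z)$.

(c) $v_y(x)\asymp Q(v_x,v_y)\asymp v_x(y)$.

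(d) $v_y(x)\ge c\,\delta(z)^{N-2}v_y(z)v_z(x)$.

(e) $c\,v_y(x)\le G(x,y)\le Cv_y(x)+C\delta(y)^{1/2}|x-y|^{3/2-N}\mathbf 1_{2B_y}(x)$.

*Proof.* Scale so that $\delta(y)=1$. Let $f=\mathbf 1_B/|B|$, where $B\subset4B_y$ is a ball of radius $\rho$, and put $p=2N/(N-\frac32)$. The Hölder and Sobolev inequalities on $4B_y$ give $|\int f\phi|\le C\rho^{-N/p}Q(\phi)^{1/2}$. Hence
$$Q(Gf)\le C\rho^{3/2-N}.\tag{2}$$

(a) By (2), $\|v_y\|_{L^2(4B_y)}\le C$. Interior estimates then give $v_y+|\nabla v_y|\le C$ on $2B_y$. For a standard cutoff $\phi$ equal to $1$ on $B_y$, we have $1=Q(v_y,\phi)^2\le CQ(v_y)$. Thus $\int f_yv_y=Q(v_y)\ge c$. The weak Harnack inequality gives
$$\inf_{2B_y}U\ge c\int f_yU\,dx\tag{3}$$
for nonnegative continuous supersolutions $U\in H^1_{\rm loc}$. This proves (a), and also (b) on $2B_y$.

(b) If $x\notin2B_y$, then $v_y$ is a positive solution in $B(x,\delta(x)/10)$. Apply Harnack's inequality and the gradient estimate there.

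(c) This follows from (b), since $Q(v_x,v_y)=\int f_xv_y$.

(d) By (a) and (b), $\lambda v_z\le v_y$ on $B_z$ for $\lambda=c\,\delta(z)^{N-2}v_y(z)$. The function $\phi=(\lambda v_z-v_y)_+$ then satisfies $Q(\phi)=Q(\lambda v_z-v_y,\phi)=-\int f_y\phi\le0$. So $\phi=0$.

(e) If $x\notin2B_y$, Harnack's inequality for $G(x,\cdot)$ gives $G(x,y)\asymp v_y(x)$. Let $x\in2B_y\setminus\{y\}$, and let $f,f'$ be the normalized indicators of the balls of radius $|x-y|/4$ about $x$ and $y$. By Harnack's inequality in each variable and (2),
$$G(x,y)\asymp Q(Gf,Gf')\le C|x-y|^{3/2-N}.$$
By (3), $G(x,y)\asymp Gf(y)\ge c\int f_y\,Gf=c\int fv_y\asymp v_y(x)$. ∎

**Lemma 2.** *If a multiplier $\chi$ equals $1$ on $B_y$ and $0$ on $B_z$, then*
$$v_y(z)+v_z(y)\le C\int v_yv_z\,\delta|\nabla\chi|\,dm .$$

*Proof.* We have $Q(v_y,\chi v_z)=Q(v_y,v_z)$ and $Q(v_z,\chi v_y)=0$. Subtracting,
$$Q(v_y,v_z)=\int(v_z\nabla v_y-v_y\nabla v_z)\cdot\nabla\chi\,dx.$$
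Now use Lemma 1(b) and (c). ∎

The next lemma is a standard property of distance functions.

**Lemma 3.** *For $z\in\mathbb R^N$ and $0<\rho\le t$, we have $\mathcal H^{N-1}(\Sigma_t\cap B(z,\rho))\le C\rho^{N-1}$.*

*Proof.* By a covering argument we may assume $\rho\le t/4$. For $x\in\Sigma_t$ choose a nearest boundary point $x-t\,n(x)$. If $x,x'\in\Sigma_t\cap B(z,\rho)$, then $|x'-x+t\,n(x)|\ge t$. Therefore
$$n(x)\cdot(x-x')\le\frac{|x-x'|^2}{2t}\le\frac{|x-x'|}4.$$
Cover $\Sigma_t\cap B(z,\rho)$ by a bounded number of pieces, on each of which $|n(x)-e|\le1/4$ for a fixed unit vector $e$. Within one piece, $|e\cdot(x-x')|\le|x-x'|/2$. Each piece is thus a $1$-Lipschitz graph over a subset of $e^\perp$ of diameter at most $2\rho$. ∎

Finally, we recall balayage (see [A2]). Let $h\ge0$ be harmonic, and let $\Omega_n\Subset\Omega$ be a smooth exhaustion with $B_{x_0}\subset\Omega_1$. The reduced functions of $h$ on $\Omega_n$ are potentials $G\tau_n$, and
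$$G\tau_n\uparrow h,\quad G\tau_n=h\text{ in }\Omega_n,\quad \operatorname{supp}\tau_n\subset\partial\Omega_n,\quad \int\Phi\,d\tau_n=\int f_{x_0}h\,dx\asymp h(x_0).\tag{4}$$

## 3. Boundary decay in the mean

In Sections 3 and 4 we assume the hypotheses of Theorem A and allow constants to depend on the parameters listed there.

On the first half of an inner uniform curve starting at $x$ we have $\delta(\Gamma(s))\ge\max\{\delta(x)-s,s/\Lambda\}\ge c(\delta(x)+s)$. The second half is symmetric. Integrating gives
$$k(x,y)\le C\log\Big(2+\frac{d(x,y)}{\min\{\delta(x),\delta(y)\}}\Big).\tag{5}$$
Considering the midpoint of the curve also gives $d(x,y)\le2\Lambda\,\mathrm{diam}\,\Omega$.

The following lemma replaces (C1). Although $\Phi$ may be unbounded, it decays in the mean at every scale. Step 2 localizes an argument of Davies [D].

**Lemma 4.** *Let $b\ge1$, $r>0$ and $A,z\in\Omega$. Let $E\subset\Omega$ be a nonempty Borel set with*
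$$r/b\le\delta(A)\le br,\qquad\sup_Ed(\cdot,A)\le br,\qquad\delta(z)+d(z,E)\ge r/b.$$
*Then for all $t>0$,*
$$\int_{E\cap\{\delta\le t\}}v_z^2\,dm\le C_b\,(t/r)^\theta\,r^{N-2}v_z(A)^2.$$
*In particular, taking $t=2br$, we have $\int_Ev_z^2\,dm\le C_b\,r^{N-2}v_z(A)^2$.*

*Proof.* Scale so that $r=1$; constants may now depend on $b$. Put
$$v=v_z,\qquad\beta=\sqrt\varepsilon,\qquad\zeta=(1-4b\,d(\cdot,E))_+,\qquad Z=\{\zeta>0\}.$$
On $Z$ we have $d(\cdot,A)\le2b$ and $\delta\le3b$. In particular $|Z|\le C$. By (5) and Lemma 1(b), there is a constant $M>0$ such that
$$v\le C\delta^{-M}v(A)\quad\text{on }Z.\tag{6}$$

We claim that every multiplier with $0\le\eta\le C\delta^{-\beta}\mathbf 1_Z$ satisfies
$$\beta^2\int\eta^2v^2\,dm\le\int\delta^2|\nabla\eta|^2v^2\,dm+C'v(A)^2.\tag{7}$$
Both integrals are finite because $v\in\mathcal E$. To prove (7), apply (H2) to $\eta v$ and use
$$Q(\eta v)=\int v^2|\nabla\eta|^2dx+Q(v,\eta^2v)=\int v^2|\nabla\eta|^2dx+\int f_z\eta^2v\,dx.$$
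The last term vanishes unless $B_z$ meets $Z$. If they meet, then $d(z,E)\le\delta(z)/8+1/(4b)$, so the hypothesis on $z$ gives $\delta(z)\ge2/(3b)$. Also $\delta(z)+d(z,A)\le C$. Hence $k(z,A)\le C$ and $v(A)\asymp v(z)\asymp1$. The last term is then bounded by a constant, and so by $C'v(A)^2$. This proves (7).

*Step 1: a smaller exponent.* Put
$$\gamma=\max\{\beta/2,\beta-\tfrac12\},\qquad\gamma'=(\gamma+\beta)/2,\qquad n=M+\gamma+1.$$
For $s>0$ take $\eta=\zeta^n\max\{\delta,s\}^{-\gamma}$. Almost everywhere on $Z$,
$$\delta|\nabla\eta|\le(\gamma+4bn\,\delta/\zeta)\,\eta .$$
Let $c_1=(\gamma'-\gamma)/(4bn)$. Where $\delta\le c_1\zeta$, we get $\delta|\nabla\eta|\le\gamma'\eta$. On the rest of $Z$ we have $|\nabla\eta|\le C\zeta^{n-1-\gamma}=C\zeta^M$, while (6) gives $v\le C\zeta^{-M}v(A)$. So $v|\nabla\eta|\le Cv(A)$ there.

Since $|Z|\le C$, inequality (7) yields
$$(\beta^2-\gamma'^2)\int\eta^2v^2\,dm\le Cv(A)^2.$$
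Let $s\downarrow0$. Since $1-2\beta\ge-2\gamma$ and $\delta\le3b$ on $Z$, we obtain
$$\int_{\{\zeta\ge1/2\}}\delta^{1-2\beta}v^2\,dm\le Cv(A)^2.\tag{8}$$

*Step 2: the endpoint exponent.* Now take $\eta=(2\zeta-1)_+\max\{\delta,t\}^{-\beta}$. Then
$$\delta|\nabla\eta|\le\beta\eta\mathbf 1_{\{\delta>t\}}+8b\,\delta^{1-\beta}\mathbf 1_{\{\zeta\ge1/2\}}.$$
Squaring, and using $\eta\le\delta^{-\beta}$ and $\delta\le3b$ on $Z$, we get
$$\delta^2|\nabla\eta|^2\le\beta^2\eta^2\mathbf 1_{\{\delta>t\}}+C\delta^{1-2\beta}\mathbf 1_{\{\zeta\ge1/2\}}.$$
Insert this in (7), cancel the term $\beta^2\int_{\{\delta>t\}}\eta^2v^2dm$, and use (8). The result is
$$\beta^2\int_{\{\delta\le t\}}\eta^2v^2dm\le Cv(A)^2.$$
On $E\cap\{\delta\le t\}$ we have $\eta^2=t^{-\theta}$, which proves the lemma. ∎

## 4. Proof of Theorem A

Put $R_y(x)=\delta(y)+d(x,y)$. Note that $R_y\ge\delta$.

**Proposition 5.** *For all $y\in\Omega$ and $t,\rho>0$,*
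$$I_t\big(v_y\mathbf 1_{\{R_y\ge\rho\}}\big)\le C\min\{1,(t/\rho)^\theta\}\,\Phi(y).$$

*Proof.* Let $r_j=2^j\delta(y)$, and partition $\Omega$ into
$$E_0=\{d(\cdot,y)<r_0\},\qquad E_j=\{r_j/2\le d(\cdot,y)<r_j\}\quad(j\ge1).$$
Fix $j$ with $E_j\ne\emptyset$ and write $r=r_j$. If $j=0$, put $A=y$. Otherwise let $A$ be the midpoint of an inner uniform curve from $y$ to a point of $E_j$. In both cases
$$\delta(A)\asymp r,\qquad d(A,y)\le Cr,\qquad r\le C\delta(x_0).\tag{9}$$

We first prove a form of Ancona's inequality [A1]:
$$v_y(x)\le Cr^{N-2}v_y(A)\,v_x(A)\qquad(x\in E_j).\tag{10}$$
For $j=0$ this follows from Lemma 1(a) and (c).

For $j\ge1$ we have $\delta(y)\le r/2$ and $\delta(x)\le3r/2$. Thus $d(\cdot,y)\le r/16$ on $B_y$, and $d(\cdot,y)\ge5r/16$ on $B_x$. The multiplier
$$\chi=\min\{1,(2-8d(\cdot,y)/r)_+\}$$
therefore equals $1$ on $B_y$ and $0$ on $B_x$. It satisfies $\delta|\nabla\chi|\le8\cdot\mathbf 1_T$, where $T=\{r/8\le d(\cdot,y)\le r/4\}$. By Lemma 2,
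$$v_y(x)\le C\Big(\int_Tv_y^2\,dm\Big)^{1/2}\Big(\int_Tv_x^2\,dm\Big)^{1/2}.$$
Both $x$ and $y$ are at inner distance at least $r/8$ from $T$. So Lemma 4 applies to both factors, and (10) follows.

By Lemma 1(d), $\Phi(y)\ge c\,r^{N-2}\Phi(A)v_A(y)$. Combining this with (10) and Lemma 1(c) gives
$$\frac{v_y(x)}{\Phi(y)}\le C\,\frac{v_A(x)}{\Phi(A)}\qquad(x\in E_j).$$
By (9), Lemma 4 applies on $E_j$ with $z=x_0$ and with $z=A$. The Cauchy–Schwarz inequality and Lemma 1(a) then give
$$\int_{E_j\cap\{\delta\le2t\}}\Phi v_y\,dm\le C\frac{\Phi(y)}{\Phi(A)}\Big(\frac tr\Big)^{\theta}r^{N-2}\Phi(A)\,v_A(A)\le C\Big(\frac t{r_j}\Big)^\theta\Phi(y).\tag{11}$$

Now let $S=\Sigma_t\cap\{R_y\ge\rho\}$ and $S^*=\bigcup_{x\in S}B(x,t/8)$. By Lemma 1(b), $(\Phi v_y)(x)\le Ct^{-N}\int_{B(x,t/8)}\Phi v_y$ for $x\in S$. Integrate over $S$ and use Tonelli's theorem and Lemma 3:
$$\frac1t\int_S\Phi v_y\,dS\le C\int_{S^*}\Phi v_y\,dm.$$
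On $S^*$ we have $\delta\le2t$ and $R_y\ge\frac78\max\{t,\rho\}$. On $E_j$ we have $R_y\le2r_j$. So $S^*$ meets only those $E_j$ with $r_j\ge\frac7{16}\max\{t,\rho\}$. Summing the geometric series in (11) over these $j$ finishes the proof. ∎

**Upper bound for $G(\cdot,y)$.** We use Lemma 1(e). The term $v_y$ is handled by Proposition 5 with $\rho=\delta(y)$.

The singular term contributes only if $2B_y$ meets $\Sigma_t$, and then $\delta(y)\asymp t$. By Lemma 3 and a dyadic decomposition around $y$, its contribution is at most
$$Ct^{-1/2}\,\Phi(y)\int_{\Sigma_t\cap2B_y}|x-y|^{3/2-N}dS_x\le C\Phi(y).$$
Therefore
$$I_t(G(\cdot,y))\le C\min\{1,(t/\delta(y))^\theta\}\,\Phi(y).\tag{12}$$

**Lower bound for $G(\cdot,y)$.** Let $t\le t_0$ and $\delta(y)\le t/2$. The open set $D=\{x\in\Omega:\delta(x)>t\}$ has $\partial D\subset\Sigma_t$, and $\mathcal H^{N-1}(\Sigma_t)<\infty$ by Lemma 3. Hence $D$ has finite perimeter and $|\nabla\mathbf 1_D|\le\mathcal H^{N-1}|_{\Sigma_t}$ as measures [EG, Chapter 5].

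Let $\varphi\ge0$ be a mollifier supported in $B(0,t/8)$, and put $\chi=\varphi*\mathbf 1_D$. Then $\chi=1$ on $B_{x_0}$, $\chi=0$ on $B_y$, and
$$|\nabla\chi(x)|\le\int_{\Sigma_t}\varphi(x-z)\,dS_z.$$
By Lemma 2 and Lemma 1(b) and (e),
$$\Phi(y)\le C\int\Phi v_y\frac{|\nabla\chi|}{\delta}\,dx\le C\,I_t(v_y)\le C\,I_t(G(\cdot,y)).\tag{13}$$

**Conclusion.** Integrating (12) and (13) against $\tau$ proves both inequalities for $G\tau$.

For $h$, use (4) with $n$ so large that $\{\delta\ge t/2\}\subset\Omega_n$. Then $I_t(h)=I_t(G\tau_n)$, and $\tau_n$ is supported in $\{\delta<t/2\}$. Hence $I_t(h)\asymp\int\Phi\,d\tau_n\asymp h(x_0)$. Adding the two estimates gives the inequalities of Theorem A. The optimality of $\theta$ is shown in Section 7. ∎

## 5. Proof of Theorem B

Let $F=\{\delta\ge t_0\}$, which is compact, and let $f=\mathbf 1_F\Phi\delta^{-2}$. By continuity, $Gf\le M'\Phi$ on $F$ for some $M'$. The Dirichlet solutions of $-LU=f$ in an exhaustion $\Omega_n\supset F$ obey the same bound on $F$. Since $\Phi$ is a positive supersolution, the maximum principle extends this bound to $\Omega_n\setminus F$. Thus $Gf\le M'\Phi$ in $\Omega$.

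For $n\ge1$ and $j\in\mathbb Z$ put
$$O_j=\{|n^{-1}\log\delta-j|<1\},\qquad U_j=G[\mathbf 1_{O_j}\Phi\delta^{-2}].$$
Since $|\nabla\delta|=1$ almost everywhere, the coarea formula and the hypothesis give
$$U_j(y)\le M'\Phi(y)+\int_{\{t\le t_0:\ |\log t-nj|<n\}}I_t(G(\cdot,y))\,\frac{dt}t\le(M'+2nM)\,\Phi(y).$$
If $O_j\neq\emptyset$, then $U_j>0$. For compactly supported Lipschitz $\psi$, the ground state identity then gives
$$Q(\psi)=\int U_j^2\Big|\nabla\frac\psi{U_j}\Big|^2dx+\int\frac{-LU_j}{U_j}\psi^2dx\ge\frac1{M'+2nM}\int_{O_j}\psi^2dm.\tag{14}$$

Let $\chi_j=\cos\big(\frac\pi2(n^{-1}\log\delta-j)\big)$ on $O_j$, and $\chi_j=0$ elsewhere. Then $\sum\chi_j^2=1$ and $\sum|\nabla\chi_j|^2\le\pi^2/(4n^2\delta^2)$. For $\phi\in C_c^\infty(\Omega)$, the IMS localization formula and (14) yield
$$Q(\phi)=\sum_jQ(\chi_j\phi)-\int\phi^2\sum_j|\nabla\chi_j|^2dx\ge\Big(\frac1{M'+2nM}-\frac{\pi^2}{4n^2}\Big)\int\phi^2dm.$$
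The coefficient is positive for large $n$. ∎

## 6. Proof of Theorem C

The upper bound slices $\Omega$ along the level sets of a quotient of supersolutions, an idea going back to Cranston and McConnell [CM].

Fix $y$, and put $v=v_y$, $\ell=\log(v/\Phi)$ and $d\mu=\Phi(y)^{-1}\Phi v\,dm$. We claim that
$$\mu(\{k<R\})\asymp\mu(\{k\le R\})\asymp\min\{R,1+k(y)\}\qquad(1\le R\le\infty).\tag{15}$$

*Upper bound.* For $s\in\mathbb R$ let $\phi=\min\{v,e^s\Phi\}$, $p=v-\phi$ and $q=e^s\Phi-\phi$. Then $p$ and $q$ are the positive and negative parts of $v-e^s\Phi$, so $Q(p,q)=0$. Expanding,
$$Q(v,e^s\Phi)=Q(\phi)+Q(e^s\Phi,p)+Q(v,q)\ge Q(\phi)\ge\varepsilon\int\phi^2dm .$$
Now $\phi^2=e^s\Phi v\,e^{-|\ell-s|}$ and $Q(v,\Phi)\asymp\Phi(y)$. Hence $\int e^{-|\ell-s|}d\mu\le C$ for every $s$. Summing over integers $s$, we get for every Borel set $E$
$$\mu(E)\le C(1+\operatorname{osc}_E\ell).$$
By Lemma 1(b), the oscillation of $\ell$ on $\{k\le R\}$ is at most $CR$. By Lemma 1(b) and (c), for every $x$,
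$$|\ell(x)|\le C+\Big|\log\frac{v_x(y)}{v_x(x_0)}\Big|\le C(1+k(y)).$$
These two estimates give the upper bound in (15).

*Lower bound.* On $B_z$ we have $k(\cdot,z)\le1/7$. By Lemma 1(a)–(c), $\mu(\{k<1\})\ge\mu(B_{x_0})\ge c$. For each integer $1\le i\le k(y)-2$, Lemma 2 with $\chi=\min\{1,(k-i)_+\}$ gives $\mu(\{i<k<i+1\})\ge c$. Summing over $i\le R-1$ proves (15).

By Lemma 1(e), (15) remains true when $v$ is replaced by $G(\cdot,y)$ in the definition of $\mu$, because the singular term adds mass at most $C$. Each nonempty set $\{\omega>\lambda\}$ is an interval with endpoints $0$ and $R_\lambda\ge1$. Integrating (15) in $\lambda$ gives
$$\int\omega(k)\,\Phi\,G(\cdot,y)\,dm\asymp W(1+k(y))\,\Phi(y).$$
Integration against $\tau$ proves the theorem for potentials. For $h$, apply this to the measures $\tau_n$ in (4) and use monotone convergence, noting that $\inf_{\partial\Omega_n}k\to\infty$. ∎

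In particular, (1) holds under (H1) and (H2) in every bounded domain with $k\le C\delta^{-s}$ for some $0<s<1$. The upper bound follows by taking $\omega(R)=\max\{1,R\}^{-1/s}$. The lower bound follows from
$$\int f_{x_0}u\,dx=\int\Phi\,d\tau+\int f_{x_0}h\,dx\asymp\|u\|.\tag{16}$$

## 7. The corollaries, and examples

**Proof of Corollary D.** By the coarea formula,
$$\int_\Omega w(\delta)\frac\Phi\delta u\,dx=\int_0^{t_0}w(t)I_t(u)\,dt+\int_{\{\delta>t_0\}}\frac\Phi\delta u\,dx.$$
The last term is at least $c\|u\|$ by (16). It is at most $C\|u\|$ by Theorem C with $\omega=\mathbf 1_{[0,R]}$ for a suitable $R$. Theorem A gives $I_t(u)\le C\|u\|$, so integrability of $w$ is sufficient.

For necessity, take a positive harmonic $h$, for instance a subsequential limit of $G(\cdot,y)/G(x_0,y)$ as $\delta(y)\to0$, and use $I_t(h)\ge c\,h(x_0)$. The last assertion follows by applying (1) to $G\tau$ and to $h$. ∎

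**Proof of Corollary E.** By Theorem A and dominated convergence, $I_t(G|\tau|)\to0$. Thus $I_t(|u-K\nu|)\to0$, and it suffices to prove the inequalities for $u=K\nu$.

By Theorem A, $c\le I_t(K(\cdot,\xi))\le C$ uniformly in $t\le t_0$ and $\xi\in\partial\Omega$. This gives the upper bound.

Let $y\to\xi$ in Proposition 5. By Lemma 1(c), (e) and Fatou's lemma,
$$I_t\big(K(\cdot,\xi)\mathbf 1_{\{|\cdot-\xi|>\rho\}}\big)\le C(t/\rho)^\theta.$$
Let $\sigma=d\nu/d|\nu|$, and let $g\in C(\overline\Omega)$ with $|g|\le1$. By the last estimate and the uniform continuity of $g$, as $t\to0$,
$$\begin{aligned}I_t(|K\nu|)\ge I_t(g\,K\nu)&=\int g(\xi)\,I_t(K(\cdot,\xi))\,d\nu(\xi)+o(1)\\&\ge c\|\nu\|-C\int|g-\sigma|\,d|\nu|+o(1).\end{aligned}$$
The last integral can be made arbitrarily small by the choice of $g$. This proves the lower bound. Applying it to $u-K\nu'$ proves uniqueness. ∎

**The exponent $2\sqrt\varepsilon$ is optimal.** Let $\Omega$ be the unit ball, $x_0=0$ and $V=(\frac14-\varepsilon)\delta^{-2}$. Hardy's inequality with constant $\frac14$ gives (H2) with this $\varepsilon$. The function $\Phi$ is radial, and its equation has a regular singular point at $\delta=0$ with exponents $\frac12\pm\sqrt\varepsilon$. Since $\Phi\in\mathcal E$, we get $\Phi\asymp\delta^{1/2+\sqrt\varepsilon}$. Thus $u=\Phi$ is the potential of a compactly supported measure, and $I_t(u)\asymp t^{2\sqrt\varepsilon}$.

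**Condition (C1) is a real restriction.** Let $N\ge3$, let $\Omega$ be a ball with $0\in\partial\Omega$, and let $V=\gamma|x|^{-2}$ with $N-1<\gamma<N^2/4$. Then (A1) holds, and (A2) follows from the Hardy inequality for a half-space with pole on its boundary, whose constant is $N^2/4$. As recalled in [M1, §6],
$$\Phi_V\asymp\delta|x|^{\sigma},\qquad\sigma=\tfrac12\big(\sqrt{N^2-4\gamma}-N\big)<-1.$$
So $\Phi_V$ is unbounded, whereas (C1) forces it to vanish at the boundary. Theorem A covers this example. In any bounded Lipschitz domain it also covers every $V$ with $-a\delta^{-2}\le V\le0$, and every $V=\gamma\,\mathrm{dist}(\cdot,F)^{-2}$ with $F\subset\partial\Omega$ compact and $\gamma$ below the corresponding Hardy constant.

**The weight $\Phi_V/\Phi_0$ cannot replace $\Phi/\delta$ in all Lipschitz domains.** For $V=0$ that weight equals $1$. In a truncated circular cone, $|x|^{2-N-\lambda}\psi(x/|x|)$ is positive and harmonic, where $\psi$ is the first Dirichlet eigenfunction of the spherical cap and $\lambda(\lambda+N-2)$, $\lambda>0$, is its eigenvalue. For a narrow cone $\lambda\ge2$, and this function is not integrable.

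**Theorem A needs a geometric hypothesis.** To one side of a square in $\mathbb R^2$, attach disjoint rectangular corridors of width $2t_j$ and length $jt_j$, where $t_j=4^{-j}$ and $j\ge10$. Take $V=0$ and let $x_0$ be the centre of the square. The domain is simply connected, so Hardy's inequality (H2) holds and Theorem C applies.

Let $y_j$ lie on the axis of the $j$-th corridor, at distance $t_j$ from its closed end. Apply Lemma 2 with $\chi$ equal to $0$ outside this corridor, rising linearly along its first half, and equal to $1$ on its second half. With the coarea formula this gives
$$\Phi(y_j)\le\frac C{jt_j}\int_0^{2t_j}I_t(G(\cdot,y_j))\,dt.$$
Hence $\sup_{t\le 2t_j}I_t(G(\cdot,y_j))/\Phi(y_j)\ge cj\to\infty$.
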